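\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\m}{\operatorname{m}}

\begin{document}

\title[Boyd's formulas for conductors 20 and 24]
{A short proof of Boyd's formulas for~conductors~20~and~24}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Rogers and Zudilin which expresses four Mahler measures through the $L$-values of elliptic curves of conductors 20 and~24. Both conductors are handled by one integral identity for the modular angle, together with Jensen's formula and the classical modular equations of degrees 3 and~5. The two relations among the Mahler measures come out of the same calculation.
\end{abstract}

\maketitle

\section{Introduction}
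\label{s-intro}

For a nonzero Laurent polynomial $P$, let $\m(P)$ denote its Mahler measure, that is, the mean value of $\log|P|$ over the unit torus. Put
\begin{align*}
m(\alpha)&:=\m\bigl(\alpha+X+X^{-1}+Y+Y^{-1}\bigr),\\
g(\alpha)&:=\m\bigl((1+X)(1+Y)(X+Y)-\alpha XY\bigr),\\
n(\alpha)&:=\m\bigl(X^3+Y^3+1-\alpha XY\bigr),
\end{align*}
and let $E_N$ be an elliptic curve over $\mathbb Q$ of conductor~$N$. Settling conjectures of Boyd~\cite{Bo}, Rogers and Zudilin~\cite{RZ} showed that
\begin{align}
m(8)=4m(2)&=\frac{24}{\pi^2}L(E_{24},2),\label{main24}\\
g(4)=\frac34n(\sqrt[3]{32})&=\frac{10}{\pi^2}L(E_{20},2).\label{main20}
\end{align}
Our purpose is to prove all four equalities by a short argument which can be checked by hand. We first outline it, then compare it with earlier work, and finally list the classical facts on which it rests.

Write the elliptic moduli belonging to the nomes $q$ and $q^x$ as $\sin A$ and $\sin B$. As $q$ goes from $0$ to~$1$, the point $(A,B)$ traces an arc $\Gamma$ from $(0,0)$ to $(\pi/2,\pi/2)$. We study the integrals
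\begin{align}
T(x)&:=\int_\Gamma\bigl(\log\tan A\,\d B-\log\tan B\,\d A\bigr),\label{defT}\\
S(x)&:=-\int_\Gamma\bigl(\log(2\sin2A)\,\d B+\log(2\sin2B)\,\d A\bigr),\label{defS}
\end{align}
and show that
\begin{align*}
2\pi\,m(8)=8\pi\,m(2)&=T(3)=\frac{48}{\pi}L(E_{24},2),\\
6\pi\,n(\sqrt[3]{32})=8\pi\,g(4)&=S(5)=\frac{80}{\pi}L(E_{20},2).
\end{align*}
In each line the integral is Jensen's formula for the first Mahler measure when $A+B$ is the variable of integration, and Jensen's formula for the second when $A-B$ is. The $L$-value appears when the integral is rewritten in terms of theta functions.

The proof in~\cite{RZ} turns each $L$-value into an integral of elementary functions, and then identifies that integral by means of hypergeometric series and Fourier expansions of elliptic functions. It takes as further input the relation $m(8)=4m(2)$ of Lal\'\i n and Rogers~\cite{LR} and an `exotic' relation of Bertin (see~\cite{GR}). A later route uses the Mellit--Brunault formula for the regulator of two modular units, proved in~\cite{Zu} and generalized in~\cite{Br}. There one has to parametrize the curve by modular units, locate the path of integration on the modular curve, and recognize a sum of products of Eisenstein series. Zudilin evaluates $m(2)$ in this way, with computer assistance \cite[Example~3]{Zu}. For conductor~20 an alternative proof through regulators is due to Bertin; see the account in \cite[Section~1]{LM}. None of these tools is needed below.

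Several of our ingredients are borrowed. The change of variable in Proposition~\ref{prop-swap} is the one invented in~\cite{RZ}. The closest earlier argument is the treatment of conductor~15 by the same authors~\cite{RZ2}. Working with cubic theta functions, they combine the integrals for $x$ and $1/x$, remove a telescoping term from a modular equation, and apply Jensen's formula to some of the resulting pieces. We use all three ideas. What is new, as far as we know, is the choice of \eqref{defT} and \eqref{defS} and the observation that each of them is a Jensen integral in two ways, with nothing left over to evaluate.

Here are the notation and the results that we take for granted. For $|q|<1$ let
\[
\varphi(q):=\sum_{k\in\mathbb Z}q^{k^2}=\prod_{k\ge1}(1-q^{2k})(1+q^{2k-1})^2,
\qquad
\psi(q):=\sum_{k\ge0}q^{k(k+1)/2}.
\]
These functions satisfy
\begin{equation}\label{dissect}
\varphi^2(p)=\varphi^2(p^2)+4p\,\psi^2(p^4)\qquad(p\in\mathbb C,\ |p|<1).
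\end{equation}
From now on $t>0$, $q=e^{-\pi t}$, $\eta(q):=q^{1/24}\prod_{k\ge1}(1-q^k)$, and
\[
a(t):=\varphi^2(q),\qquad b(t):=\varphi^2(-q),\qquad c(t):=4q^{1/2}\psi^2(q^2)
\]
are the squares of Jacobi's theta constants. Let $\chi$ be the nontrivial character modulo~$4$. \emph{In all remaining sums the indices run over the positive odd integers.} Like \eqref{dissect}, the following identities go back to Jacobi \cite[Chapters~16 and~17]{Be}:
\begin{gather}
a^2=b^2+c^2,\qquad a(1/t)=t\,a(t),\qquad c(1/t)=t\,b(t),\label{inversion}\\
abc=4\eta^6(q^2),\qquad ab^2c=4\eta^4(q)\eta^4(q^2),\label{products}\\
c(t)=4\sum_{j,k}\chi(k)e^{-\pi jkt/2}.\label{twosquares}
\end{gather}
The \emph{modular angle} $\theta(t)\in(0,\pi/2)$ is defined by $\sin\theta=c/a$ and $\cos\theta=b/a$. With $A=\theta(t)$ and $B=\theta(xt)$, the classical modular equations of degrees 3 and~5 read \cite[Chapter~19, Entries 5(ii) and 13(i)]{Be}
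\begin{alignat}{2}
\sqrt{\sin A\sin B}+\sqrt{\cos A\cos B}&=1&\qquad&\text{if $x=3$},\label{deg3}\\
\sin A\sin B+\cos A\cos B+2(\sin2A\sin2B)^{1/3}&=1&&\text{if $x=5$}.\label{deg5}
\end{alignat}
Finally, the newforms of $E_{24}$ and $E_{20}$ are~\cite{MO}
\[
f_{24}(q)=\eta(q^2)\eta(q^4)\eta(q^6)\eta(q^{12}),\qquad
f_{20}(q)=\eta^2(q^2)\eta^2(q^{10}).
\]
Since $\eta(e^{-2\pi/t})=\sqrt t\,\eta(e^{-2\pi t})$, the function $h(t)=f_N(e^{-2\pi t})$ satisfies $h(1/(Nt))=Nt^2h(t)$ in both cases. The measure $\d t/t$ is invariant under scaling and inversion, so that
\begin{equation}\label{Lvalue}
\int_0^\infty f_N(e^{-\lambda t})\,\frac{\d t}t
=N\int_0^\infty h(t)\,t\,\d t=\frac N{4\pi^2}L(E_N,2)
\qquad\text{for every $\lambda>0$}.
\end{equation}

\section{The modular angle}
\label{s-angle}

This section contains the part of the proof which is common to the two conductors. No modular equation is used in it.

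\subsection{The theta reduction}
We begin with two expansions of Jacobi~\cite{Ja}, and include their short derivation.

\begin{lemma}\label{lem-angle}
The function $\theta(t)$ decreases strictly from $\pi/2$ to $0$ on $(0,\infty)$, and $\theta(1/t)=\pi/2-\theta(t)$. Moreover,
\begin{equation}\label{series}
-\log\cos\theta(t)=8\sum_{j,l}\frac{e^{-\pi jlt}}l,
\qquad
\theta(t)=4\sum_{k,r}\frac{\chi(kr)}r\,e^{-\pi krt/2}.
\end{equation}
\end{lemma}

\begin{proof}
The reflection formula follows from~\eqref{inversion}. The product for $\varphi$ gives
\[
\frac{\varphi^2(p)}{\varphi^2(-p)}=\exp\biggl(8\sum_{j,l}\frac{p^{jl}}l\biggr).
\]
At $p=q$ this is the first expansion. It shows that $\theta$ decreases strictly to~$0$, and then $\theta(0^+)=\pi/2$ by reflection. At $p=i\sqrt q$ the left-hand side is $(b+ic)/(b-ic)=e^{2i\theta}$ by~\eqref{dissect}, while $i^k=i\chi(k)$ for odd~$k$. Hence the second expansion holds modulo~$\pi$. It holds exactly, because both of its sides are continuous and tend to $0$ as $t\to\infty$.
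\end{proof}

\begin{proposition}\label{prop-swap}
For $x>0$, the following integrals converge and are equal:
\begin{equation}\label{swap}
I(x):=\pi\int_0^\infty b(t)\,c(2xt)\,\frac{\d t}t
=\int_0^\infty\theta'(t)\log\cos\theta(xt)\,\d t.
\end{equation}
\end{proposition}

\begin{proof}
Write $b(t)=c(1/t)/t$, expand both factors by~\eqref{twosquares}, and substitute $t=lu/k$ in each term:
\begin{align*}
I(x)
&=16\pi\sum_{j,k,l,r}\chi(kr)\int_0^\infty
\exp\Bigl(-\pi jkxt-\frac{\pi lr}{2t}\Bigr)\frac{\d t}{t^2}\\
&=16\pi\sum_{j,k,l,r}\frac{k\chi(kr)}l\int_0^\infty
\exp\Bigl(-\pi jlxu-\frac{\pi kr}{2u}\Bigr)\frac{\d u}{u^2}\\
&=\int_0^\infty\biggl(8\sum_{j,l}\frac{e^{-\pi jlxu}}l\biggr)
\biggl(\frac{2\pi}{u^2}\sum_{k,r}k\chi(kr)e^{-\pi kr/(2u)}\biggr)\d u.
\end{align*}
By Lemma~\ref{lem-angle}, the first factor is $-\log\cos\theta(xu)$ and the second one is $\frac{\d}{\d u}\theta(1/u)=-\theta'(u)$.

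To justify the interchanges, note that $jk\ge j+k-1$ implies $\sum_{j,k}e^{-jkv}\le e^{-v}(1-e^{-v})^{-2}$ for $v>0$. So the first line stays finite when $\chi$ is replaced by $|\chi|$. The second line consists of the same terms, and Fubini's theorem applies both times.
\end{proof}

Now fix $x>1$ and put $A=\theta(t)$, $B=\theta(xt)$, so that $0<B<A<\pi/2$. The arc $\Gamma$ is traced as $t$ decreases from $\infty$ to~$0$, and both angles increase strictly along it. The involution $t\mapsto1/(xt)$ reverses the orientation of $\Gamma$ and acts by
\begin{equation}\label{involution}
(A,B)\mapsto(\pi/2-B,\ \pi/2-A).
\end{equation}
Applying \eqref{swap} for $x$ and for $1/x$, and then \eqref{involution}, we obtain
\begin{equation}\label{cross}
\begin{aligned}
-I(x)&=\int_\Gamma\log\cos B\,\d A=\int_\Gamma\log\sin A\,\d B,\\
-I(1/x)&=\int_\Gamma\log\cos A\,\d B=\int_\Gamma\log\sin B\,\d A.
\end{aligned}
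\end{equation}
These integrands have constant sign, so the integrals converge absolutely. The same is therefore true of \eqref{defT} and~\eqref{defS}.

\begin{proposition}\label{prop-theta}
For $x>1$,
\begin{align}
T(x)&=2\pi\int_0^\infty a(t)a(xt)\,(\sin A-\sin B)\,\frac{\d t}t,\label{Ttheta}\\
S(x)&=2\pi\int_0^\infty a(t)a(xt)\,\bigl(1-\cos(A-B)\bigr)\frac{\d t}t.\label{Stheta}
\end{align}
\end{proposition}

\begin{proof}
From \eqref{cross} and the definition of $I$ we get
\begin{align*}
T(x)&=2I(1/x)-2I(x)
=2\pi\int_0^\infty\bigl(b(xt)c(2t)-b(t)c(2xt)\bigr)\frac{\d t}t,\\
S(x)+2\pi\log2&=2I(1/x)+2I(x)
=2\pi\int_0^\infty\bigl(b(xt)c(2t)+b(t)c(2xt)\bigr)\frac{\d t}t.
\end{align*}
Formula \eqref{dissect} at $p=-q$ says that $a(2t)=b(t)+c(2t)$. Hence the first bracket equals $a(2xt)c(2t)-a(2t)c(2xt)$, and replacing $2t$ by $t$ gives~\eqref{Ttheta}. For the same reason the second bracket equals
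\[
a(2t)a(2xt)-c(2t)c(2xt)-b(t)b(xt)=F(2t)+G(2t)-G(t),
\]
where $G(t):=b(t)b(xt)$ and
\[
F(t):=a(t)a(xt)-b(t)b(xt)-c(t)c(xt)=a(t)a(xt)\bigl(1-\cos(A-B)\bigr).
\]
Since $G(0^+)=0$ and $G(\infty)=1$, Frullani's integral $\int_0^\infty(G(2t)-G(t))\,\d t/t$ equals $\log2$. This proves~\eqref{Stheta}.
\end{proof}

\subsection{The trigonometric reduction}
Write
\[
A=\mu+\nu,\qquad B=\mu-\nu.
\]
Then $0<\nu<\pi/4$, and $\mu$ increases from $0$ to $\pi/2$ along~$\Gamma$. Let $\gamma$ be the half of $\Gamma$ on which $\mu\le\pi/4$. We shall use Euler's integral
\begin{equation}\label{euler}
\int_0^{\pi/2}\log(2\sin z)\,\d z=\int_0^{\pi/2}\log(2\cos z)\,\d z=0.
\end{equation}

\begin{lemma}\label{lem-twoways}
For $x>1$,
\begin{align}
T(x)&=4\int_\gamma\log\frac{\tan A}{\tan B}\,\d\mu
=4\int_\gamma\log(\cot A\cot B)\,\d\nu,\label{Ttwo}\\
S(x)&=-4\int_\gamma\log(4\sin2A\sin2B)\,\d\mu
=4\int_\gamma\log\frac{\sin2A}{\sin2B}\,\d\nu.\label{Stwo}
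\end{align}
\end{lemma}

\begin{proof}
The involution \eqref{involution} sends $(\mu,\nu)$ to $(\pi/2-\mu,\nu)$. It exchanges the two halves of $\Gamma$, reverses the orientation, and changes the sign of each of the four differential forms. We may thus replace $4\int_\gamma$ by $2\int_\Gamma$. Now insert $2\,\d\mu=\d A+\d B$ and $2\,\d\nu=\d A-\d B$. By \eqref{euler}, both $\log\tan z$ and $\log(2\sin2z)$ have integral zero over $(0,\pi/2)$. So the terms involving only one of the two angles drop out, and what remains is \eqref{defT} or~\eqref{defS}.
\end{proof}

It remains to bring the Mahler measures to a similar shape. For real $v$ put $\ell(v):=\m(W+W^{-1}+2v)$. By Jensen's formula, $\ell$ is even, vanishes on $[-1,1]$, and satisfies $\ell\bigl((y+y^{-1})/2\bigr)=\log y$ for $y\ge1$. In particular,
\begin{equation}\label{ellcot}
\ell(1/\sin z)=\log\cot(z/2)\qquad(0<z\le\pi/2).
\end{equation}
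The next lemma is a routine application of Jensen's formula.

\begin{lemma}\label{lem-jensen}
For real $\alpha$,
\begin{equation}\label{mg}
m(\alpha)=\frac2\pi\int_0^{\pi/2}\ell\Bigl(\frac\alpha{4\sin z}\Bigr)\d z,
\qquad
g(\alpha)=\frac2\pi\int_0^{\pi/2}\ell\Bigl(\frac\alpha{4\sin z}-\sin z\Bigr)\d z.
\end{equation}
For $\alpha>3$, the cubic $W^3-\alpha W+2\sin z$ has exactly one root $\rho(z)$ in $(-1,1)$, and
\begin{equation}\label{n}
n(\alpha)=-\frac2\pi\int_0^{\pi/2}\log|\rho(z)|\,\d z.
\end{equation}
\end{lemma}

\begin{proof}
A monomial substitution with nonzero determinant preserves the Haar measure of the torus, and hence the Mahler measure. In the polynomials defining $m$, $g$ and $n$, substitute for $(X,Y)$ the pairs $(ZW,Z/W)$, $(Z^2,ZW)$ and $(Z/W,1/(ZW))$, respectively. Up to monomial factors, the results are
\[
u(W+W^{-1})+\alpha,\qquad u(W+W^{-1}+u)-\alpha,\qquad W^3-\alpha W+u,
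\]
where $u=Z+Z^{-1}$ in the first two cases and $u=Z^3+Z^{-3}$ in the third. Their absolute values are invariant under $(u,W)\mapsto(-u,-W)$. So we may put $u=2\sin z$, take the Mahler measure in~$W$, and average over $0<z<\pi/2$. By \eqref{euler} a factor $u$ contributes nothing, and \eqref{mg} follows.

If $\alpha>3$, the cubic is positive at $W=-1$ and negative at $W=1$. It therefore has one root in each of $(-\infty,-1)$, $(-1,1)$ and $(1,\infty)$. The product of the roots is $-u$, so its Mahler measure in $W$ is $\log u-\log|\rho(z)|$. This gives~\eqref{n}.
\end{proof}

\section{Conductor 24}
\label{s-24}

Here we take $x=3$. The relation $\sin2\mu=2\sin\nu$ in the next lemma is Ramanujan's form of Legendre's equation~\eqref{deg3}; see \cite[Chapter~19]{Be}.

\begin{lemma}\label{lem-3}
On $\Gamma$ we have
\begin{gather*}
\sin A\sin B=\sin^4\mu,\qquad \cos A\cos B=\cos^4\mu,\\
\sin2\mu=2\sin\nu,\qquad \frac{\tan A}{\tan B}=\cot^2\frac\nu2.
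\end{gather*}
\end{lemma}

\begin{proof}
Let $u=\sqrt{\sin A\sin B}$ and $v=\sqrt{\cos A\cos B}$. Then $v^2-u^2=\cos2\mu$, and $v+u=1$ by~\eqref{deg3}. Hence $u=\sin^2\mu$ and $v=\cos^2\mu$. Next, $\cos2\nu=u^2+v^2=1-2uv$, that is, $\sin\nu=\sin\mu\cos\mu$. Finally,
\[
\frac{\tan A}{\tan B}=\frac{\sin2\mu+\sin2\nu}{\sin2\mu-\sin2\nu}
=\frac{1+\cos\nu}{1-\cos\nu}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th-24}
Formula \eqref{main24} holds. More precisely,
\[
2\pi\,m(8)=8\pi\,m(2)=T(3)=\frac{48}\pi L(E_{24},2).
\]
\end{theorem}

\begin{proof}
Along $\gamma$, the angle $z=2\mu$ increases from $0$ to $\pi/2$, and $\nu=\arcsin(\frac12\sin z)$ increases from $0$ to $\pi/6$. By Lemma~\ref{lem-3}, \eqref{ellcot} and \eqref{mg}, the two expressions in \eqref{Ttwo} become
\begin{align*}
T(3)&=8\int_\gamma\log\cot\frac\nu2\,\d\mu
=4\int_0^{\pi/2}\ell\Bigl(\frac2{\sin z}\Bigr)\d z=2\pi\,m(8),\\
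T(3)&=16\int_\gamma\log\cot\mu\,\d\nu
=16\int_0^{\pi/6}\ell\Bigl(\frac1{2\sin\nu}\Bigr)\d\nu=8\pi\,m(2).
\end{align*}
In the last step we used that $\ell(1/(2\sin\nu))=0$ for $\pi/6\le\nu\le\pi/2$.

Lemma~\ref{lem-3} also gives
\[
\sin A-\sin B=2\cos\mu\sin\nu=2\sin\mu\cos^2\mu
=2(\sin A\cos^2A\,\sin B\cos^2B)^{1/4}.
\]
By \eqref{products} we have $a\,(\sin\theta\cos^2\theta)^{1/4}=(ab^2c)^{1/4}=\sqrt2\,\eta(q)\eta(q^2)$. Therefore
\[
a(t)a(3t)(\sin A-\sin B)=4\eta(q)\eta(q^2)\eta(q^3)\eta(q^6)=4f_{24}(q^{1/2}),
\]
and \eqref{Ttheta} together with \eqref{Lvalue} yields $T(3)=8\pi\cdot\frac{24}{4\pi^2}L(E_{24},2)$.
\end{proof}

\section{Conductor 20}
\label{s-20}

Now take $x=5$, and put $s:=\sin\nu$ and $s_0:=(\sqrt5-1)/2$. The second relation in \eqref{trig5} below is again Ramanujan's \cite[Chapter~19]{Be}, while \eqref{schlafli} is a form of Schl\"afli's modular equation of degree~5. We derive both from~\eqref{deg5}.

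\begin{lemma}\label{lem-5}
On $\Gamma$ we have
\begin{equation}\label{trig5}
\sin2A\sin2B=s^6,\qquad \sin2\mu=2s-s^3.
\end{equation}
Along $\gamma$, the variable $s$ increases from $0$ to $s_0$, and
\begin{equation}\label{schlafli}
\log\frac{\sin2A}{\sin2B}=4\,\ell\Bigl(\frac1s-s\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is \eqref{deg5}, because $1-\cos(A-B)=2s^2$. The second follows from
\[
\sin^22\mu=\sin2A\sin2B+\sin^22\nu=s^6+4s^2(1-s^2)=(2s-s^3)^2.
\]
Now $(1-s)(1-s-s^2)=1-\sin2\mu\ge0$ and $0<s<1$, so $s\le s_0$. On $[0,s_0]$ the polynomial $2s-s^3$ increases from $0$ to~$1$. Since $\sin2\mu$ does the same along $\gamma$, the variable $s$ increases there from $0$ to~$s_0$.

Let $y:=(\sin2A/\sin2B)^{1/4}$. On $\gamma$ we have $y\ge1$, since $\sin2A-\sin2B=2\cos2\mu\sin2\nu\ge0$. From $\sin2A+\sin2B=2\sin2\mu\cos2\nu$ and \eqref{trig5} we get
\[
\Bigl(y+\frac1y\Bigr)^2=2+\frac{2(2s-s^3)(1-2s^2)}{s^3}=4\Bigl(\frac1s-s\Bigr)^2,
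\]
which proves~\eqref{schlafli}.
\end{proof}

\begin{theorem}\label{th-20}
Formula \eqref{main20} holds. More precisely,
\[
6\pi\,n(\sqrt[3]{32})=8\pi\,g(4)=S(5)=\frac{80}\pi L(E_{20},2).
\]
\end{theorem}

\begin{proof}
Take $\alpha=\sqrt[3]{32}>3$ and $z=2\mu$ in Lemma~\ref{lem-jensen}. The number $W=2^{1/3}s$ lies in $(0,1)$ because $s\le s_0$, and $W^3-\alpha W=2s^3-4s=-2\sin z$ by~\eqref{trig5}. Thus $\rho(z)=2^{1/3}s$, and $4\sin2A\sin2B=\rho(z)^6$. By \eqref{n}, the first expression in \eqref{Stwo} becomes
\[
S(5)=-12\int_0^{\pi/2}\log\rho(z)\,\d z=6\pi\,n(\sqrt[3]{32}).
\]
By \eqref{schlafli} and \eqref{mg}, the second one becomes
\[
S(5)=16\int_0^{\arcsin s_0}\ell\Bigl(\frac1{\sin\nu}-\sin\nu\Bigr)\d\nu=8\pi\,g(4).
\]
Here the range of integration may be extended to $\pi/2$, because $0\le1/s-s\le1$ for $s_0\le s\le1$.

Finally, $a\,(\sin2\theta)^{1/3}=(2abc)^{1/3}=2\eta^2(q^2)$ by~\eqref{products}. Hence \eqref{deg5} gives
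\[
a(t)a(5t)\bigl(1-\cos(A-B)\bigr)=2a(t)a(5t)(\sin2A\sin2B)^{1/3}=8f_{20}(q),
\]
and \eqref{Stheta} together with \eqref{Lvalue} yields $S(5)=16\pi\cdot\frac{20}{4\pi^2}L(E_{20},2)$.
\end{proof}

\section{Concluding remarks}
\label{s-final}

The relations $m(8)=4m(2)$ and $4g(4)=3n(\sqrt[3]{32})$ turn out to have a common source, namely the vanishing of Euler's integral~\eqref{euler}, which lets one pass from $\d(A+B)$ to $\d(A-B)$ in Lemma~\ref{lem-twoways}. For these two relations Proposition~\ref{prop-swap} serves only to guarantee convergence. As in~\cite{RZ}, the modularity of the curves is needed only to write $L(E_N,2)$ in place of $L(f_N,2)$.

We have not addressed the other results of~\cite{RZ}, such as the hypergeometric formulas for conductors 27 and~36 and the functional equation for $g(\alpha)$. Proposition~\ref{prop-theta} and Lemma~\ref{lem-twoways} hold for every real $x>1$, and it is natural to ask which further entries of Boyd's tables can be reached through modular equations of other degrees.

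\begin{thebibliography}{99}

\bibitem{Be}
B.\,C.~Berndt,
\emph{Ramanujan's Notebooks, Part III},
Springer, New York, 1991.

\bibitem{Bo}
D.\,W.~Boyd,
Mahler's measure and special values of $L$-functions,
\emph{Experiment. Math.} \textbf{7} (1998), 37--82.

\bibitem{Br}
F.~Brunault,
Regulators of Siegel units and applications,
\emph{J. Number Theory} \textbf{163} (2016), 542--569; arXiv:1504.08127.

\bibitem{GR}
J.~Guillera and M.~Rogers,
Mahler measure and the WZ algorithm,
\emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 2873--2886.

\bibitem{Ja}
C.\,G.\,J.~Jacobi,
\emph{Fundamenta nova theoriae functionum ellipticarum},
K\"onigsberg, 1829.

\bibitem{LM}
M.~Lal\'\i n and T.~Mittal,
The Mahler measure for arbitrary tori,
\emph{Res. Number Theory} \textbf{4} (2018); arXiv:1708.02466.

\bibitem{LR}
M.\,N.~Lal\'\i n and M.\,D.~Rogers,
Functional equations for Mahler measures of genus-one curves,
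\emph{Algebra Number Theory} \textbf{1} (2007), 87--117.

\bibitem{MO}
Y.~Martin and K.~Ono,
Eta-quotients and elliptic curves,
\emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 3169--3176.

\bibitem{RZ}
M.~Rogers and W.~Zudilin,
From $L$-series of elliptic curves to Mahler measures,
\emph{Compos. Math.} \textbf{148} (2012), 385--414; arXiv:1012.3036.

\bibitem{RZ2}
M.~Rogers and W.~Zudilin,
On the Mahler measure of $1+X+1/X+Y+1/Y$,
\emph{Int. Math. Res. Not.} (2014), 2305--2326; arXiv:1102.1153.

\bibitem{Zu}
W.~Zudilin,
Regulator of modular units and Mahler measures,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{156} (2014), 313--326; arXiv:1304.3869.

\end{thebibliography}

\end{document}
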